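\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\di}{\mathcal{D}}
\newcommand{\dis}{\mathfrak{D}}
\newcommand{\yqk}{\mathfrak{Y}}
\newcommand{\yqs}{\mathcal{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\SSIF}{\mathrm{SSIF}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\flatten}{\mathrm{flat}}
\newcommand{\coinv}{\mathrm{coinv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\btau}{\bar{\tau}}

\begin{document}

\title{Deforming the dual immaculate slide polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

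\begin{abstract}
Mason and Searles proved that dual immaculate slide polynomials expand positively into Young quasi-key polynomials. We extend their theorem to deformations in which a parameter $t$ counts failures of the triple rule between rows that are adjacent in a given graph. We determine exactly which graphs give positive expansions, in each of three senses: in powers of $t-1$, at $t=0$, and in powers of $t$. In every positive case the coefficients come from expanding a single key polynomial. We also invert the original expansion and settle the conjectures of Allen, Hallam and Mason on the inverse. Their two conjectured identities hold. Their conjecture that all coefficients lie in $\{-1,0,1\}$ holds for compositions with $k$ parts if and only if $k\le 3$, and the largest absolute value of a coefficient is $2^{\Theta(k^2)}$.
\end{abstract}

\maketitle

\section{Introduction}

The algebra $\QSym$ of quasisymmetric functions has several bases that imitate the Schur functions. Two of the most studied are the \emph{dual immaculate functions} $\{\di_\alpha\}$ of \cite{BBSSZ14} and the \emph{Young quasisymmetric Schur functions} $\{\yqs_\alpha\}$ of \cite{HLMvW11a,LMvW13}. Both are generated by tableaux with weakly increasing rows and a strictly increasing first column. For $\yqs_\alpha$, every pair of rows must in addition obey a \emph{triple rule}. Allen, Hallam and Mason \cite{AHM18} used an insertion algorithm to show that the first basis expands positively into the second.

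Mason and Searles \cite{MS20} lifted these bases to the polynomial ring, obtaining the \emph{dual immaculate slide polynomials} $\{\dis_a\}$ and the \emph{Young quasi-key polynomials} $\{\yqk_a\}$, indexed by weak compositions. They proved \cite[Theorem 1.3]{MS20} that
\begin{equation}\label{eq:MS}
\dis_a=\sum_b c_{a,b}\,\yqk_b,
\end{equation}
where $c_{a,b}$ counts certain recording fillings. Since then, Marcum and Niese \cite{MN24} have proved Young quasisymmetric Schur positivity for a class of extended Schur functions, and Lee and Oh \cite{LO25} have realized the expansion of \cite{AHM18} by a filtration of $0$-Hecke modules.

In this paper we find how far the positivity in \eqref{eq:MS} extends when the triple rule is imposed only in part. Let $G$ be a simple graph on the positive integers. For a semistandard immaculate filling $T$, let $\coinv_G(T)$ count the failures of the triple rule between rows that are adjacent in $G$ (Definition~\ref{def:coinv}), and set
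\[\dis_a^G(t)=\sum_{T\in\SSIF(a)}t^{\coinv_G(T)}x^{\wt(T)}.\]
This is $\dis_a$ if $G$ has no edges or if $t=1$. It is $\yqk_a$ if $G$ is complete and $t=0$.

Our expansion formula uses the nonsymmetric Hall--Littlewood polynomials $K_\alpha(y;t)$ known as \emph{$t$-key polynomials}. These specialize to the key polynomials $\kappa_\alpha$ at $t=0$ and to the monomials $y^\alpha$ at $t=1$. For a graph $H$ on $[k]=\{1,\ldots,k\}$ and compositions $\alpha,\beta$ with $k$ parts, define $c^H_{\alpha,\beta}(t)\in\Z[t]$ by
\begin{equation}\label{eq:defc}
\kappa_\beta(y_1,\ldots,y_k)=\sum_\alpha c^H_{\alpha,\beta}(t)\prod_B K_{\alpha_B}(y_B;t).
\end{equation}
Here $B$ runs over the connected components of $H$, and $\alpha_B$, $y_B$ are the subsequences indexed by $B$. We write $\flatten(a)$ for the sequence of nonzero parts of $a$, and call the set of their positions the \emph{support} of $a$. The vertices of a finite induced subgraph are always relabeled $1,\ldots,k$ in increasing order.

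\begin{theorem}\label{thm:expansion}
Suppose that every component of $G$ is complete. Let $a$ be a weak composition, and let $H$ be the subgraph of $G$ induced on the support of $a$. Then
\[\dis^G_a(t)=\sum_b c^H_{\flatten(a),\flatten(b)}(t)\,\yqk_b,\]
where $b$ runs over the weak compositions with the same length and support as $a$.
\end{theorem}

In particular, the nonzero numbers $c_{a,b}$ in \eqref{eq:MS} are coefficients of key polynomials. Our main result classifies the graphs that give positive expansions. Call $G$ \emph{admissible} if
\begin{itemize}
\item every component with at least three vertices is a complete graph on an interval of integers, and
\item whenever $\{i,j\}$ is a component, all vertices strictly between $i$ and $j$ are isolated.
\end{itemize}
Let $\N=\{0,1,2,\ldots\}$.

\begin{theorem}\label{thm:classification}
Let $G$ be any simple graph on the positive integers. Consider the coefficients of $\dis_a^G(t)$ in the Young quasi-key basis, as $a$ ranges over weak compositions of all lengths.
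\begin{enumerate}
\item They all lie in $\N[t-1]$ if and only if every component of $G$ is complete.
\item They are all nonnegative at $t=0$ if and only if $G$ is admissible.
\item They all lie in $\N[t]$ if and only if $G$ is admissible and no component has more than three vertices.
\end{enumerate}
\end{theorem}

The positivity of \eqref{eq:MS} is the edgeless case of each part. For the complete graph, part (1) says that $\sum_T\binom{\coinv_G(T)}{r}x^{\wt(T)}$ is Young quasi-key positive for every $r\ge0$, and \eqref{eq:MS} is the case $r=0$.

We then turn to the inverse expansion $\yqs_\beta=\sum_\alpha e_{\beta,\alpha}\di_\alpha$. In the final section of \cite{AHM18} it is conjectured that $e_{\beta,\alpha}\in\{-1,0,1\}$ always, and that statements (1) and (2) below hold. Butts \cite{But25} confirmed the conjectured decomposition in the case of two rows.

\begin{theorem}\label{thm:inverse}
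For every weak composition $b$ we have $\yqk_b=\sum_a e_{\flatten(b),\flatten(a)}\dis_a$, where $a$ runs over the weak compositions with the same length and support as $b$. The coefficients have the following properties.
\begin{enumerate}
\item The sum $\sum_\alpha e_{\beta,\alpha}$ is $1$ if $\beta$ has the form $(1,\ldots,1,m)$, and is $0$ otherwise.
\item If $\beta_1>\cdots>\beta_k$, then $\yqs_\beta=\sum_{w\in S_k}\sgn(w)\,\di_{w\beta}$.
\item Let $M_k$ be the supremum of $|e_{\beta,\alpha}|$ over compositions with $k$ parts, of any size. Then $M_k=1$ if and only if $k\le3$, and
\[k^{-k}\,2^{\lfloor k^2/4\rfloor}\le M_k\le k!\,3^{\binom k2}.\]
Every integer occurs as some $e_{\beta,\alpha}$. For example, $e_{(4,2,6,4),(3,1,7,5)}=2$.
\end{enumerate}
\end{theorem}

Our proofs replace insertion by a Cauchy identity for tableaux with a prescribed first column. It extends Lascoux's nonsymmetric Cauchy identity \cite{Las03}. Ehrhard \cite{Ehr23} used the latter to expand complete flagged homogeneous polynomials into Demazure atoms, which amounts to Theorem~\ref{thm:expansion} when $G$ has no edges and $a$ has no zero part. The link between triple statistics and nonsymmetric Hall--Littlewood polynomials comes from the theory of LLT polynomials, as developed by Grojnowski and Haiman \cite{GH07} and by Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS23,BHMPS25}; see also \cite{DJL26}. The failure of positivity in Theorem~\ref{thm:classification}(3) parallels Alexandersson's counterexample \cite{Ale26} for a different basis, the $t$-atoms.

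\subsection{Organization}
Section~\ref{sec:background} reviews the fillings and operators that we need. Section~\ref{sec:cauchy} establishes the Cauchy identity and Theorem~\ref{thm:expansion}. We prove that the conditions in Theorem~\ref{thm:classification} are sufficient in Section~\ref{sec:positive}, and that they are necessary in Section~\ref{sec:negative}. Section~\ref{sec:inverse} contains the proof of Theorem~\ref{thm:inverse}. As in \cite{MS20}, \emph{tableaux} have composition shape and \emph{fillings} have weak composition shape. We often omit commas and parentheses from short compositions.

\section{Background on fillings and key polynomials}\label{sec:background}

\subsection{Fillings and tableaux}
A \emph{weak composition} $a=(a_1,\ldots,a_\ell)$ has parts in $\N$, and a \emph{composition} has positive parts. We write $|a|$ for the sum of the parts. The diagram of $a$ has $a_i$ left-justified boxes in row $i$, with rows numbered upward. If $T$ assigns integers to these boxes, then $T(i,c)$ is the entry in row $i$ and column $c$. We put $T(i,c)=\infty$ for $c>a_i$.

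The set $\SSIF(a)$ of \emph{semistandard immaculate fillings} consists of those $T$ whose rows weakly increase to the right, whose first column strictly increases upward, and whose entries in row $i$ lie in $\{i,\ldots,\ell\}$. The monomial $x^{\wt(T)}$ has one factor $x_n$ for each entry equal to $n$.

\begin{definition}\label{def:coinv}
A \emph{coinversion} of $T$ is a triple $(i,j,c)$ with $i<j$, $2\le c\le a_i$ and
\[T(j,c-1)\le T(i,c)\le T(j,c).\]
We write $\coinv_G(T)$ for the number of coinversions such that $\{i,j\}$ is an edge of $G$.
\end{definition}

In the language of \cite{MS20}, coinversions are the Young triples that are not inversion triples. A repeated entry in a column produces a coinversion. Hence the elements of $\SSIF(a)$ without coinversions are exactly the Young semi-skyline fillings of \cite{MS20}. They generate $\yqk_a$, while all of $\SSIF(a)$ generates $\dis_a$.

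An \emph{immaculate tableau} of composition shape $\alpha=(\alpha_1,\ldots,\alpha_k)$ obeys the same conditions on its rows and first column, but may have any positive integer entries. For a graph $H$ on $[k]$, let $\di^H_\alpha(t)$ be the sum of $t^{\coinv_H(T)}x^{\wt(T)}$ over these tableaux. For $S=\{\sigma_1<\cdots<\sigma_k\}$, let $\di^H_{\alpha,S}(t)$ be the part of this sum in which the first column is $S$. We drop the superscript when $H$ is complete. Then $\di_\alpha=\di_\alpha(1)$ and $\yqs_\alpha=\di_\alpha(0)$, and we set $\yqs_{\alpha,S}=\di_{\alpha,S}(0)$.

Suppose that $a$ has length $\ell$ and support $\{n_1<\cdots<n_k\}$, and that $G$ induces $H$ on this support. Deleting the empty rows gives
\begin{equation}\label{eq:firstcolumn}
\dis_a^G(t)=\sum_S\di^H_{\flatten(a),S}(t),\qquad \yqk_a=\sum_S\yqs_{\flatten(a),S},
\end{equation}
where $x_n=0$ for $n>\ell$, and both sums are over the $S\subseteq[\ell]$ with $\sigma_j\ge n_j$ for all $j$. The lexicographically leading term of $\yqs_{\alpha,S}$ is $\prod_j x_{\sigma_j}^{\alpha_j}$, which comes from the tableau with constant rows. Thus the truncated $\yqs_{\alpha,S}$ with $S\subseteq[\ell]$ form a basis of $\Z[x_1,\ldots,x_\ell]$, and so do the $\yqk_a$.

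The \emph{fundamental quasisymmetric function} $F_\alpha$ is the sum of $x_{i_1}\cdots x_{i_{|\alpha|}}$ over weakly increasing sequences that increase strictly after positions $\alpha_1,\alpha_1+\alpha_2,\ldots$. A bottom row of length one takes part in no coinversion. So the linear map $f\mapsto\sum_n x_nf(x_{n+1},x_{n+2},\ldots)$ acts by
\begin{equation}\label{eq:prepend}
F_\alpha\mapsto F_{(1,\alpha)},\qquad \di_\alpha\mapsto\di_{(1,\alpha)},\qquad \yqs_\alpha\mapsto\yqs_{(1,\alpha)}.
\end{equation}

\subsection{Key and $t$-key polynomials}
Let $s_i$ exchange the $i$th and $(i+1)$st variables, or entries of a sequence. On Laurent polynomials in $y_1,\ldots,y_k$ over $\Z[t]$, define
\[\pi_if=\frac{y_if-y_{i+1}s_if}{y_i-y_{i+1}},\qquad \tau_i=(1-t)\pi_i+ts_i,\qquad \btau_i=\tau_i+t-1.\]
The $\tau_i$ and the $\btau_i$ are Demazure--Lusztig operators, and each of the two families satisfies the braid relations; see \cite{Ale19,DJL26}. Both $\tau_i$ and $\btau_i$ commute with multiplication by $s_i$-invariant polynomials, and $\tau_i1=1$. Evaluating on $1$ and $y_i$ therefore verifies the operator identities
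\begin{equation}\label{eq:relations}
\tau_i\btau_i=\btau_i\tau_i=t,\qquad y_i\btau_i=\tau_iy_{i+1}.
\end{equation}
It follows that $ty_{i+1}=\btau_iy_i\btau_i$ and $ty_i=\tau_iy_{i+1}\tau_i$.

For $\alpha\in\Z^k$, the \emph{$t$-key polynomial} $K_\alpha=K_\alpha(y;t)$ is defined by $K_\alpha=y^\alpha$ if $\alpha$ is weakly decreasing, and $K_{s_i\alpha}=\tau_iK_\alpha$ if $\alpha_i\ge\alpha_{i+1}$. Consequently
\begin{equation}\label{eq:action}
\btau_iK_\alpha=\begin{cases}K_{s_i\alpha}+(t-1)K_\alpha&\text{if }\alpha_i>\alpha_{i+1},\\ tK_{s_i\alpha}&\text{if }\alpha_i\le\alpha_{i+1}.\end{cases}
\end{equation}
Adding $1$ to every part of $\alpha$ multiplies $K_\alpha$ by $y_1\cdots y_k$. The definition also gives
\begin{equation}\label{eq:append}
\begin{aligned}
K_{(\alpha,m)}&=K_\alpha(y_1,\ldots,y_k;t)\,y_{k+1}^m&&\text{if }m\le\min\alpha,\\
K_{(m,\alpha)}&=y_1^m\,K_\alpha(y_2,\ldots,y_{k+1};t)&&\text{if }m\ge\max\alpha.
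\end{aligned}
\end{equation}

The \emph{key polynomial} is $\kappa_\alpha=K_\alpha(y;0)$. We use two known facts about it. The first is the Demazure character formula \cite{Dem74,And85}. The second is the character form of the theorem that a Demazure crystal restricts to a disjoint union of Demazure crystals for a standard Levi subalgebra; see \cite[Section 4]{BMP24}.

\begin{theorem}\label{thm:known}
Let $\beta\in\N^k$.
\begin{enumerate}
\item The polynomial $\kappa_\beta$ is the character of a subspace of a finite-dimensional irreducible $\mathfrak{gl}_k(\mathbb C)$-module that is stable under the upper triangular matrices. In particular, its coefficients are nonnegative.
\item If $[k]$ is partitioned into intervals $I_1,\ldots,I_r$, then $\kappa_\beta$ is a nonnegative integer combination of products $\kappa_{\gamma^1}(y_{I_1})\cdots\kappa_{\gamma^r}(y_{I_r})$.
\end{enumerate}
\end{theorem}

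\section{A Cauchy identity for immaculate tableaux}\label{sec:cauchy}

In this section we prove Theorem~\ref{thm:expansion}. We begin with three facts about $t$-key polynomials. They are variants of, respectively, the Knop--Sahi recurrence, the positivity in alcove walk formulas \cite{Ram06}, and the Pieri rules behind LLT polynomials \cite{GH07,BHMPS23}. We give direct proofs in our conventions.

For $\alpha\in\N^k$, put
\[\alpha^+=(\alpha_k+1,\alpha_1,\ldots,\alpha_{k-1}),\qquad \nu(\alpha)=\#\{i<k:\alpha_i\le\alpha_k\},\]
and let $\omega$ be the operator $y_1\btau_1\cdots\btau_{k-1}$.

\begin{lemma}\label{lem:cyclic}
We have $\omega K_\alpha=t^{\nu(\alpha)}K_{\alpha^+}$.
\end{lemma}
\begin{proof}
The braid relations give $\omega\tau_i=\tau_{i+1}\omega$ for $i\le k-2$, so we may assume that $\alpha_1\ge\cdots\ge\alpha_{k-1}$. Let $\lambda$ be the weakly decreasing rearrangement of $\alpha$, and let $j=k-1-\nu(\alpha)$. Then $\lambda_{j+1}=\alpha_k$ and $K_\alpha=\tau_{k-1}\cdots\tau_{j+1}y^\lambda$. By \eqref{eq:relations},
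\[\omega K_\alpha=t^{\nu(\alpha)}y_1\btau_1\cdots\btau_j\,y^\lambda=t^{\nu(\alpha)}\tau_1\cdots\tau_j(y_{j+1}y^\lambda).\]
The first $j$ parts of $\lambda$ exceed $\alpha_k$, so the exponents of $y_{j+1}y^\lambda$ weakly decrease. The right side is therefore $t^{\nu(\alpha)}K_{\alpha^+}$.
\end{proof}

\begin{lemma}\label{lem:monomial}
Every monomial in $y_1,\ldots,y_k$ is an $\N[t-1]$-combination of the $K_\alpha$ with $\alpha\in\N^k$. These $K_\alpha$ form a $\Z[t]$-basis of $\Z[t][y_1,\ldots,y_k]$.
\end{lemma}
\begin{proof}
By induction on $k$ and \eqref{eq:append}, the first claim holds for monomials not involving $y_k$. It thus suffices to show that $y_kK_\alpha$ is an $\N[t-1]$-combination of $t$-key polynomials indexed by $\N^k$. By \eqref{eq:relations} and Lemma~\ref{lem:cyclic},
\[t^{k-1}y_kK_\alpha=\btau_{k-1}\cdots\btau_1\omega K_\alpha=t^{\nu(\alpha)}\btau_{k-1}\cdots\btau_1K_{\alpha^+}.\]
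Expand the right side by \eqref{eq:action}, in which all coefficients lie in $\N[t-1]$. By induction on $i$, every $K_\gamma$ to which $\btau_i$ is applied has $\gamma_i\le\alpha_k+1$ and $\gamma_{i+1}=\alpha_i$. Hence $\btau_i$ contributes a factor $t$ whenever $\alpha_i>\alpha_k$. There are $k-1-\nu(\alpha)$ such indices $i$, so the factor $t^{k-1}$ cancels, proving the first claim.

In each degree, the $K_\alpha$ now span a free module whose rank equals their number. So they form a basis.
\end{proof}

It follows that the $K_\alpha$ indexed by compositions form a basis for the multiples of $y_1\cdots y_k$. In particular, \eqref{eq:defc} does define the polynomials $c^H_{\alpha,\beta}(t)$.

Write $(p,q]=\{p+1,\ldots,q\}$, and write $\alpha\le\gamma$ if $\alpha_i\le\gamma_i$ for all $i$. In that case set
\[d(\alpha,\gamma)=\sum_{i<j}\bigl|(\alpha_i,\gamma_i]\cap(\alpha_j,\gamma_j+1]\bigr|\qquad\text{and}\qquad W(\alpha,\gamma)=t^{d(\alpha,\gamma)}.\]
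Otherwise set $W(\alpha,\gamma)=0$. Let $h_m$ be the complete homogeneous symmetric polynomial in $y_1,\ldots,y_k$.

\begin{proposition}\label{prop:pieri}
For $\alpha\in\N^k$ and $m\ge0$, we have
\[h_mK_\alpha=\sum_{|\gamma|=|\alpha|+m}W(\alpha,\gamma)K_\gamma.\]
\end{proposition}
\begin{proof}
Let $L$ be the $\Z[t]$-linear map that sends each $K_\alpha$ to the right side. We show that $L$ commutes with every $\tau_i$ and with $\omega$.

For $\alpha\le\gamma$, the multiset union of $(\alpha_i,\gamma_i]$ and $(\alpha_{i+1},\gamma_{i+1}]$ depends only on the multisets $\{\alpha_i,\alpha_{i+1}\}$ and $\{\gamma_i,\gamma_{i+1}\}$. The same holds when the upper endpoints are raised by one. So $W(\alpha,\gamma)$ is $W(\alpha_i\alpha_{i+1},\gamma_i\gamma_{i+1})$ times a factor that is unchanged when $s_i$ is applied to $\alpha$ or to $\gamma$. To prove that $L\tau_i=\tau_iL$, we may therefore assume $k=2$.

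Since $\tau_1^2=(1-t)\tau_1+t$, it is enough to show that $LK_{qp}=\tau_1LK_{pq}$ for $p\ge q$. Comparing coefficients, we need $W(qp,rr)=W(pq,rr)$ and, for $r>u$,
\[W(qp,ru)=tW(pq,ur),\qquad W(qp,ur)=W(pq,ru)+(1-t)W(pq,ur).\]
Both $W(qp,rr)$ and $W(pq,rr)$ equal $t^{r-p}$ if $p\le r$, and vanish otherwise. The other two identities follow from this table.
\[\begin{array}{c|cccc}
&W(pq,ru)&W(pq,ur)&W(qp,ru)&W(qp,ur)\\\hline
p\le u&t^{u-p+1}&t^{u-p}&t^{u-p+1}&t^{u-p}\\
q\le u<p\le r&1&0&0&1\\
\text{otherwise}&0&0&0&0
\end{array}\]

By Lemma~\ref{lem:cyclic}, the identity $\omega L=L\omega$ amounts to
\[d(\alpha,\gamma)+\nu(\gamma)=d(\alpha^+,\gamma^+)+\nu(\alpha)\qquad\text{for }\alpha\le\gamma.\]
Pairs of indices $i<j<k$ of $\alpha$ contribute equally to the two sides. For $i<k$, let $X=(\alpha_i,\gamma_i+1]\cap(\alpha_k,\gamma_k+1]$, and let $\chi$ denote the truth value of a statement. The pair $(i,k)$ contributes
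\[|X|-\chi(\alpha_k\le\gamma_i\le\gamma_k)+\chi(\gamma_i\le\gamma_k)\]
to the left side and
\[|X|-\chi(\alpha_i\le\alpha_k\le\gamma_i)+\chi(\alpha_i\le\alpha_k)\]
to the right side. Both expressions equal $|X|+\chi(\gamma_i<\alpha_k)$.

Since $t^{k-1}y_k=\btau_{k-1}\cdots\btau_1\omega$ and $ty_i=\tau_iy_{i+1}\tau_i$, the map $L$ commutes with every $y_i$. So it is multiplication by a fixed polynomial. To identify this polynomial, take a partition $\lambda$ whose consecutive parts differ by more than $m$. Every $\gamma\ge\lambda$ of size $|\lambda|+m$ is then decreasing and has $d(\lambda,\gamma)=0$. Hence $Ly^\lambda=h_my^\lambda$.
\end{proof}

\begin{proposition}\label{prop:cauchy}
For every set $S=\{\sigma_1<\cdots<\sigma_k\}$ of positive integers,
\begin{equation}\label{eq:cauchy}
\prod_{j=1}^k\frac{x_{\sigma_j}y_j}{\prod_{n\ge\sigma_j}(1-x_ny_j)}=\sum_\alpha\di_{\alpha,S}(t)\,K_\alpha(y;t),
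\end{equation}
where $\alpha$ runs over the compositions with $k$ parts.
\end{proposition}
\begin{proof}
Let $k_n=|S\cap[n]|$. Given an immaculate tableau $T$ with first column $S$, let $\alpha^{(n)}$ be the shape formed by the entries that are at most $n$. It is a composition with $k_n$ parts. Put $\beta^{(n)}=(\alpha^{(n-1)},1)$ if $n\in S$, and $\beta^{(n)}=\alpha^{(n-1)}$ otherwise. The tableaux $T$ correspond bijectively to the eventually constant sequences with $\alpha^{(0)}$ empty and $\beta^{(n)}\le\alpha^{(n)}$ for all $n$.

A triple $(i,j,c)$ with $c\ge2$ is a coinversion with $T(i,c)=n$ if and only if
\[i<j\le k_n,\qquad \beta^{(n)}_i<c\le\alpha^{(n)}_i,\qquad \beta^{(n)}_j<c\le\alpha^{(n)}_j+1.\]
These conditions force $c\ge 2$, since $\beta^{(n)}$ has positive parts. So $T$ has exactly $\sum_nd(\beta^{(n)},\alpha^{(n)})$ coinversions.

Now multiply out the left side of \eqref{eq:cauchy}, taking the factors that involve $x_n$ in the order $n=1,2,\ldots$. If $n\in S$, the factor $x_ny_{k_n}$ turns $K_{\alpha^{(n-1)}}$ into $x_nK_{\beta^{(n)}}$, by \eqref{eq:append}. For every $n$, Proposition~\ref{prop:pieri} in $k_n$ variables shows that the factor $\prod_{j\le k_n}(1-x_ny_j)^{-1}$ turns $K_{\beta^{(n)}}$ into
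\[\sum_{\alpha^{(n)}\ge\beta^{(n)}}t^{d(\beta^{(n)},\alpha^{(n)})}\,x_n^{|\alpha^{(n)}|-|\beta^{(n)}|}\,K_{\alpha^{(n)}}.\]
Each tableau thus arises once, with the required weight.
\end{proof}

The left side of \eqref{eq:cauchy} does not involve $t$, and it has one factor for each row. These two features give the expansion formula.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Fix $S$, and for a component $B$ of $H$ let $S_B=\{\sigma_j:j\in B\}$. Once the first column is fixed, the rows of an immaculate tableau can be chosen independently. Since every component of $H$ is complete, it follows that $\di^H_{\alpha,S}(t)=\prod_B\di_{\alpha_B,S_B}(t)$.

Multiply the identities \eqref{eq:cauchy} for the sets $S_B$, in the variables $y_B$, and compare the result with \eqref{eq:cauchy} for $S$ at $t=0$. This gives
\[\sum_\alpha\di^H_{\alpha,S}(t)\prod_BK_{\alpha_B}(y_B;t)=\sum_\beta\yqs_{\beta,S}\,\kappa_\beta(y).\]
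By \eqref{eq:defc}, we conclude that
\begin{equation}\label{eq:atomlevel}
\di^H_{\alpha,S}(t)=\sum_\beta c^H_{\alpha,\beta}(t)\,\yqs_{\beta,S}.
\end{equation}
The coefficients do not depend on $S$, so the theorem follows from \eqref{eq:firstcolumn}.
\end{proof}

\begin{ex}
Let $a=(2,0,3,0)$, and let $\{1,3\}$ be the only edge of $G$. We have $\kappa_{41}=K_{41}$, $\kappa_{32}=K_{32}$, $\kappa_{23}=K_{23}+tK_{32}$ and $\kappa_{14}=K_{14}+tK_{23}+t^2K_{32}+tK_{41}$. Reading off the coefficients of $K_{23}$ gives $\dis^G_{2030}(t)=\yqk_{2030}+t\,\yqk_{1040}$.
\end{ex}

Summing \eqref{eq:atomlevel} over all $S$ yields the quasisymmetric version.

\begin{cor}\label{cor:qsym}
Let $\alpha$ have $k$ parts, and let $H$ be a graph on $[k]$ whose components are complete. Then $\di^H_\alpha(t)=\sum_\beta c^H_{\alpha,\beta}(t)\yqs_\beta$, where $\beta$ runs over the compositions with $k$ parts. In particular, for such $\beta$ the coefficient of $\yqs_\beta$ in $\di_\alpha$ is the coefficient of $y^\alpha$ in $\kappa_\beta$.
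\end{cor}

\section{Positive expansions into Young quasi-key polynomials}\label{sec:positive}

In this section we show that the conditions in Theorem~\ref{thm:classification} are sufficient. The first lemma handles an edge whose ends are not consecutive.

\begin{lemma}\label{lem:longedge}
For $k\ge2$ and $\beta\in\N^k$, the polynomial $\kappa_\beta$ is a nonnegative integer combination of the products $\kappa_{pq}(y_1,y_k)\,y_2^{\gamma_2}\cdots y_{k-1}^{\gamma_{k-1}}$.
\end{lemma}
\begin{proof}
Fix $\gamma_2,\ldots,\gamma_{k-1}$, and let $m_{p,q}$ be the coefficient of $y_1^py_2^{\gamma_2}\cdots y_{k-1}^{\gamma_{k-1}}y_k^q$ in $\kappa_\beta$. The polynomial $\kappa_{pq}(y_1,y_k)$ is $y_1^py_k^q$ if $p>q$, and is $\sum_{j=p}^qy_1^jy_k^{p+q-j}$ if $p\le q$. So the coefficient in question is
\[m_{p,q}-m_{q,p}\quad\text{if }p>q,\qquad\qquad m_{p,q}-m_{p-1,q+1}\quad\text{if }p\le q.\]
By Theorem~\ref{thm:known}(1), the $m_{p,q}$ are weight multiplicities of a subspace stable under the matrix unit $E=E_{1k}$. The ambient space is a finite-dimensional module for the copy of $\mathfrak{sl}_2$ generated by $E_{1k}$ and $E_{k1}$. In such a module $E^n$, and hence $E$, is injective on the space of weight $-n$ for each $n>0$. Therefore both differences are nonnegative.
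\end{proof}

\begin{lemma}\label{lem:three}
For $k\le3$ and $\beta\in\N^k$, the polynomial $\kappa_\beta$ is an $\N[t]$-combination of $t$-key polynomials.
\end{lemma}
\begin{proof}
First let $\beta$ be weakly increasing, so that $\kappa_\beta$ is a Schur polynomial, and write $\kappa_\beta=\sum g_\alpha K_\alpha$. Since $\tau_i\kappa_\beta=\kappa_\beta$, we have $g_\alpha=tg_{s_i\alpha}$ whenever $\alpha_i>\alpha_{i+1}$. So we need only consider $g_\alpha$ for weakly increasing $\alpha$.

The \emph{$t$-atom} indexed by $\gamma$ is $\btau_{i_1}\cdots\btau_{i_r}y^\mu$, where $s_{i_1}\cdots s_{i_r}$ is a shortest word carrying a partition $\mu$ to $\gamma$. It equals $K_\gamma$ plus terms indexed by rearrangements of $\mu$ that are reached by shorter words. Hence, for weakly increasing $\alpha$, the polynomial $g_\alpha$ is also the coefficient in $\kappa_\beta$ of the $t$-atom indexed by $\alpha$. The $t$-atom coefficients of a Schur polynomial are Kostka--Foulkes polynomials and lie in $\N[t]$ \cite[Corollary 31]{Ale19}. This proves the lemma for weakly increasing $\beta$, and hence for $k\le2$.

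When $k=2$, every $K_\alpha$ occurring in $\kappa_\beta$ has $\min\alpha\ge\min\beta$, because $\kappa_\beta$ is divisible by $(y_1y_2)^{\min\beta}$. Thus also $\max\alpha\le\max\beta$. By \eqref{eq:append}, the lemma follows for $k=3$ whenever $\beta_3=\min\beta$ or $\beta_1=\max\beta$.

There remain $\beta=(q,p,r)$ and $\beta=(p,r,q)$ with $p\le q\le r$. The substitution $y_i\mapsto y_{4-i}^{-1}$ interchanges $\tau_1$ and $\tau_2$, and so sends $K_\alpha$ to $K_{(-\alpha_3,-\alpha_2,-\alpha_1)}$. Up to a power of $y_1y_2y_3$, it exchanges the two remaining cases. We may therefore assume that $\beta=(q,0,r)$. Then
\[\kappa_\beta=\pi_2\pi_1(y_1^ry_2^q)=\sum_{j=q}^ry_1^j\,h_{q+r-j}(y_2,y_3)=h_rK_{(q,0,0)}-h_{q-1}K_{(r+1,0,0)},\]
with $h_{-1}=0$. Expand both products by Proposition~\ref{prop:pieri}. If $K_\gamma$ occurs in the second, then $\gamma_1>r$ and $\gamma_2,\gamma_3<q$. In that case only the pair $(2,3)$ contributes to $d((q,0,0),\gamma)$ and to $d((r+1,0,0),\gamma)$, so these numbers are equal. Every negative term therefore cancels.
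\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}, sufficiency]
Each of the three conditions on $G$ passes to induced subgraphs, and each implies that all components are complete. By Theorem~\ref{thm:expansion}, it suffices to consider the coefficients in \eqref{eq:defc} for a graph $H$ on $[k]$ that satisfies the same condition.

For (1), write $\kappa_\beta$ as a sum of monomials, and apply Lemma~\ref{lem:monomial} in each set of variables $y_B$.

For (2), admissibility lets us partition $[k]$ into intervals with no edges between them, each of which is either a component of $H$ or has a single edge, joining its two ends. Apply Theorem~\ref{thm:known}(2) to this partition, and then Lemma~\ref{lem:longedge} to each interval of the second kind. This writes $\kappa_\beta$ as a nonnegative integer combination of the products $\prod_B\kappa_{\alpha_B}(y_B)$. The coefficients are the numbers $c^H_{\alpha,\beta}(0)$.

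For (3), take the expansion just obtained and apply Lemma~\ref{lem:three} to every factor.
\end{proof}

\section{Positivity fails for all other graphs}\label{sec:negative}

We now exhibit eight small graphs that account for every failure of positivity. Three of them are paths, to which Theorem~\ref{thm:expansion} does not apply. For these we pass to quasisymmetric functions.

\begin{lemma}\label{lem:reduction}
Let $H$ be an induced subgraph of $G$ with $k$ vertices, and let $\alpha$ have $k$ parts. There is a weak composition $a$ such that every Young quasisymmetric Schur coefficient of $\di^H_\alpha(t)$ is a sum of Young quasi-key coefficients of $\dis^G_a(t)$.
\end{lemma}
\begin{proof}
Suppose that $H$ is induced on a subset of $[m]$. Let $a$ have this subset as its support, with $\flatten(a)=\alpha$ and length $\ell=m+|\alpha|$. Set $x_n=0$ for $n\notin(m,\ell]$. Then $\dis^G_a(t)$ and $\di^H_\alpha(t)$ become equal. Each $\yqs_\beta$ with $|\beta|=|\alpha|$ becomes the nonempty sum of all $\yqs_{\beta,S}$ with $S\subseteq(m,\ell]$. By \eqref{eq:firstcolumn}, each $\yqk_b$ becomes a sum of some of these $\yqs_{\beta,S}$. They are linearly independent, so comparing their coefficients proves the claim.
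\end{proof}

\begin{lemma}\label{lem:paths}
If $H$ is a graph on $[3]$ with exactly two edges, then $-(t-1)^2$ is a Young quasisymmetric Schur coefficient of $\di^H_{222}(t)$.
\end{lemma}
\begin{proof}
In shape $(2,2,2)$, each pair of rows carries at most one coinversion. Let $H'$ and $H''$ be the two graphs on $[3]$ obtained by deleting one edge of $H$. Then
\[\di^H_{222}(t)=\di^{H'}_{222}(t)+\di^{H''}_{222}(t)-\di_{222}+(t-1)^2V,\]
where $V$ generates the tableaux with a coinversion on both edges. By Corollary~\ref{cor:qsym}, the first three terms involve only $\yqs_\beta$ with three parts. It thus suffices to find a longer $\beta$ such that $\yqs_\beta$ has coefficient $-1$ in $V$.

The definitions give $\yqs_4=F_4$, $\yqs_{21}=F_{21}$ and
\[\yqs_{22}=F_{22}+F_{121},\qquad\yqs_{31}=F_{31}+F_{22},\qquad\yqs_{23}=F_{23}+F_{122}+F_{131}.\]
By \eqref{eq:prepend}, we may prepend ones to all indices in these identities. Call the rows of a tableau $(p,p')$, $(q,q')$, $(r,r')$ from the bottom up, so that $p<q<r$.

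If the edges are $12$ and $23$, the conditions for $V$ are $q\le p'\le q'$ and $r\le q'\le r'$. Separating the cases $r\le p'$ and $p'<r$ gives
\[V=F_{114}+F_{123}=\yqs_{114}+\yqs_{123}-\yqs_{1131}.\]
If the edges are $12$ and $13$, the conditions are $r\le p'\le\min(q',r')$, and
\[V=F_{114}+F_{1131}=\yqs_{114}+\yqs_{1131}-\yqs_{1122}+\yqs_{11121}.\]
If the edges are $13$ and $23$, the conditions are $r\le p'\le r'$ and $r\le q'\le r'$, and
\[V=F_{114}+F_{1122}=\yqs_{114}+\yqs_{1122}-\yqs_{11121}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:four}
Let $H$ be a graph on $[4]$.
\begin{enumerate}
\item If the edges of $H$ are $13,24$ or $14,23$, then $c^H_{2211,1212}(0)=-1$.
\item If the edges of $H$ form a triangle on $\{1,j,4\}$, where $j\in\{2,3\}$, then $c^H_{3221,2132}(0)=-1$.
\item If $H$ is complete, then $c^H_{3221,2132}(t)=t^3+t^2-t$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we divide \eqref{eq:defc} by a power of $y_1y_2y_3y_4$.

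For (1), let the edges be $\{1,i\}$ and $\{2,j\}$. The part of
\[\kappa_{0101}=y_1y_2+y_1y_3+y_1y_4+y_2y_3+y_2y_4\]
that has degree one in each component is $y_1(y_2+y_j)+(y_1+y_i)y_2-y_1y_2$. This is its expansion into products of key polynomials.

For (2) and (3), write $r_{ij}=y_i/y_j$. Then
\[\kappa_{(0,-1,1,0)}=\pi_2\pi_1\pi_3\,r_{14}=1+r_{12}+r_{13}+r_{14}+r_{23}+r_{24}+r_{32}+r_{34}.\]
In case (2), the part free of the isolated variable is
\[1+r_{1j}+r_{j4}+r_{14}=\kappa_{(0,0,0)}+\kappa_{(1,-1,0)}+\kappa_{(0,1,-1)}-\kappa_{(1,0,-1)},\]
where the key polynomials are in the variables $y_1,y_j,y_4$.

In case (3), let $R_{ij}$ be the $t$-key polynomial indexed by the exponent of $r_{ij}$, and put $v=1-t$. Applying the operators $\tau_i$ to $R_{14}=r_{14}$ gives
\begin{gather*}
R_{13}=r_{13}+vr_{14},\qquad R_{12}=r_{12}+v(r_{13}+r_{14}),\\
R_{24}=r_{24}+vr_{14},\qquad R_{34}=r_{34}+v(r_{24}+r_{14}),\\
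R_{23}=r_{23}+v(r_{13}+r_{24})+v^2r_{14},\\
R_{32}=r_{32}+v(1+r_{12}+r_{23}+r_{34})+v^2(r_{13}+r_{24}+r_{14}).
\end{gather*}
Hence $\kappa_{(0,-1,1,0)}$ equals
\[R_{32}+t(1+R_{12}+R_{23}+R_{34})+t^2(R_{13}+R_{24})+(t^3+t^2-t)R_{14}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}, necessity]
Each of the three positivity properties is preserved under sums, and $-(t-1)^2$ has none of them. If the coefficients have any one of these properties, Lemmas~\ref{lem:reduction} and~\ref{lem:paths} show that $G$ has no induced path on three vertices. So every component of $G$ is complete. This proves (1), and lets us use Theorem~\ref{thm:expansion} for (2) and (3).

Suppose that the components of $G$ are complete but $G$ is not admissible. There are two possibilities. If a component with at least three vertices is not an interval, choose an outside vertex lying between two of its vertices, together with these two and a third. They induce a graph in Lemma~\ref{lem:four}(2). Otherwise, a vertex lying strictly between the ends of a component $\{i,j\}$ has a neighbor. These four vertices induce a graph in Lemma~\ref{lem:four}(1). In both cases some coefficient is negative at $t=0$, which proves (2).

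Finally, positivity in $\N[t]$ implies admissibility by (2). It also excludes a component with four or more vertices, by Lemma~\ref{lem:four}(3).
\end{proof}

\section{Expanding Young quasi-key polynomials into dual immaculate slide polynomials}\label{sec:inverse}

In this section we prove Theorem~\ref{thm:inverse}. For a composition $\beta$ with $k$ parts, put
\[\Delta=\prod_{1\le i<j\le k}(1-x_j/x_i),\qquad A_\beta=\yqs_\beta(x_1,\ldots,x_k),\qquad N_\beta=\Delta A_\beta.\]

\begin{proposition}\label{prop:inverse}
If $\alpha$ has $k$ parts, then $e_{\beta,\alpha}$ is the coefficient of $x^\alpha$ in $N_\beta$. Otherwise $e_{\beta,\alpha}=0$. The expansion of $\yqk_b$ stated in Theorem~\ref{thm:inverse} holds.
\end{proposition}
\begin{proof}
Fix a size, and consider the matrix of coefficients of $y^\alpha$ in $\kappa_\beta$ for compositions of that size with $k$ parts. It is a change of basis matrix, so it is invertible. By Theorem~\ref{thm:expansion} and Corollary~\ref{cor:qsym}, it expresses both the $\di_\alpha$ in terms of the $\yqs_\beta$, and the $\dis_a$ with a given length and support in terms of the $\yqk_b$. Inverting it proves the last two claims.

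The $\di_\alpha$ are dual to the immaculate noncommutative symmetric functions, which satisfy the Jacobi--Trudi formula \cite{BBSSZ14}
\[\mathfrak S_\alpha=\sum_{w\in S_k}\sgn(w)\,\mathbf h_{\alpha_1+w(1)-1}\cdots\mathbf h_{\alpha_k+w(k)-k}.\]
Here the $\mathbf h_m$ are the complete homogeneous generators, with $\mathbf h_0=1$ and $\mathbf h_m=0$ for $m<0$. Pairing $\mathbf h_{\gamma_1}\cdots\mathbf h_{\gamma_k}$ with a quasisymmetric function extracts its coefficient of $x^\gamma$. Since $\Delta=\sum_w\sgn(w)\prod_ix_i^{i-w(i)}$, the first claim follows.
\end{proof}

By a theorem of Mason \cite{Mas09}, $A_\beta$ is a Demazure atom with its index and variables reversed. Explicitly, let $z_i=x_{i+1}/x_i$ and $\theta_i=(1-z_i)^{-1}(s_i-1)$. Then
\begin{equation}\label{eq:atoms}
A_\beta=x^\beta\ \text{ if $\beta$ is weakly increasing},\qquad A_{s_i\beta}=\theta_iA_\beta\ \text{ if }\beta_i<\beta_{i+1}.
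\end{equation}
The $\theta_i$ satisfy the braid relations and $\theta_i^2=-\theta_i$. Let $\theta_w$ be their product along a reduced word for $w\in S_k$, and let $w_0$ be the longest permutation. There is a unique expansion of operators $\Delta\theta_w=\sum_{u\in S_k}P_{w,u}\,u$ in which the $P_{w,u}$ are rational functions. For a Laurent polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem:numerators}
Each $P_{w,u}$ is a Laurent polynomial with $\|P_{w,u}\|\le3^{\binom k2}$. Moreover, $P_{w_0,u}=\sgn(uw_0)$.
\end{lemma}
\begin{proof}
The permutation $w_0$ occurs in $\theta_w$ only if $w=w_0$, and then only by choosing $s_i$ from every factor. Its coefficient is then $\Delta^{-1}$, because the inversions of a reduced word for $w_0$ run once through the pairs $i<j$. So $P_{w,w_0}$ is $1$ if $w=w_0$, and is $0$ otherwise.

From the operator identities $s_i\Delta=-z_i^{-1}\Delta s_i$ and $s_i=1+(1-z_i)\theta_i$ we obtain
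\[s_i\Delta\theta_w=-z_i^{-1}\Delta\theta_w+(1-z_i^{-1})\Delta\theta_i\theta_w.\]
We have $\theta_i\theta_w=\pm\theta_{w'}$ for some $w'\in\{w,s_iw\}$. Comparing coefficients of $u$ gives
\[s_i(P_{w,s_iu})=-z_i^{-1}P_{w,u}\pm(1-z_i^{-1})P_{w',u}.\]
Thus passing from $u$ to $s_iu$ preserves the property of being Laurent for all $w$, and at most triples $\max_w\|P_{w,u}\|$. Every $u$ is reached from $w_0$ in at most $\binom k2$ steps. For $w=w_0$ we have $\theta_i\theta_w=-\theta_w$, and the recurrence reads $s_i(P_{w_0,s_iu})=-P_{w_0,u}$.
\end{proof}

\begin{lemma}\label{lem:threeparts}
If $\beta$ has three parts, then all coefficients of $N_\beta$ lie in $\{-1,0,1\}$.
\end{lemma}
\begin{proof}
If $\beta$ is weakly increasing, then $N_\beta=x^\beta\Delta$. If $\beta$ is strictly decreasing, then $N_\beta=\sum_w\sgn(w)x^{w\beta}$ by Lemma~\ref{lem:numerators}. For the other cases, note that $\Delta/(1-z_i)$ is $s_i$-invariant. So \eqref{eq:atoms} gives $N_{s_i\gamma}=(s_i-1)\bigl[N_\gamma/(1-z_i)\bigr]$ whenever $\gamma_i<\gamma_{i+1}$, and we find
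\begin{align*}
N_{qpr}&=(s_1-1)\bigl[x^{pqr}(1-x_3/x_1)(1-x_3/x_2)\bigr]&&(p<q\le r),\\
N_{qrp}&=(s_2-1)\bigl[(x^{qpr}-x^{pqr})(1-x_3/x_1)\bigr]&&(p<q\le r),\\
N_{prq}&=(s_2-1)\bigl[x^{pqr}(1-x_2/x_1)(1-x_3/x_1)\bigr]&&(p\le q<r),\\
N_{rpq}&=(s_1-1)\bigl[(x^{prq}-x^{pqr})(1-x_3/x_1)\bigr]&&(p\le q<r).
\end{align*}
In each line, $s_i-1$ is applied to a signed sum of four distinct monomials $x^\gamma$, all with $\gamma_i\le\gamma_{i+1}$. These lie in distinct $s_i$-orbits, so every coefficient of the result is $0$ or $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
The expansion of $\yqk_b$ was proved in Proposition~\ref{prop:inverse}. Let $\beta$ have $k$ parts.

For (1), let $\eta=(1,\ldots,1,m)$ have $k$ parts and size $|\beta|$. Then $\kappa_\eta=y_1\cdots y_kh_{m-1}$. By Corollary~\ref{cor:qsym}, $\yqs_\eta$ has coefficient $1$ in every $\di_\alpha$ of this size with $k$ parts. Now take the coefficient of $\yqs_\eta$ in $\yqs_\beta=\sum_\alpha e_{\beta,\alpha}\di_\alpha$.

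For (2), we have $A_\beta=\theta_{w_0}x^{w_0\beta}$ by \eqref{eq:atoms}. Lemma~\ref{lem:numerators} gives $N_\beta=\sum_w\sgn(w)x^{w\beta}$, and Proposition~\ref{prop:inverse} applies.

For (3), every $A_\beta$ is obtained by applying some $\theta_w$ to a monomial. So $\|N_\beta\|\le k!\,3^{\binom k2}$ by Lemma~\ref{lem:numerators}, which proves the upper bound.

Next let $\beta=(\lambda,\mu)$, where $\lambda$ and $\mu$ are strictly decreasing with $p$ and $q$ parts, and $\lambda_1\le\mu_q$. By \eqref{eq:atoms} we have $A_\beta=A_\lambda(x_1,\ldots,x_p)A_\mu(x_{p+1},\ldots,x_k)$. The computation in (2) then gives
\begin{equation}\label{eq:twoblocks}
N_\beta=\sum_{u\in S_p,\ w\in S_q}\sgn(u)\,\sgn(w)\,x^{(u\lambda,w\mu)}\prod_{i\le p<j}(1-x_j/x_i).
\end{equation}
For $\beta=(4,2,6,4)$, this is
\[(x_1^4x_2^2-x_1^2x_2^4)(x_3^6x_4^4-x_3^4x_4^6)\Bigl(1-\frac{x_3}{x_1}\Bigr)\Bigl(1-\frac{x_4}{x_1}\Bigr)\Bigl(1-\frac{x_3}{x_2}\Bigr)\Bigl(1-\frac{x_4}{x_2}\Bigr).\]
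The monomial $x^{3175}$ arises only from $x^{4264}$ times $x_3x_4/(x_1x_2)$, and the latter has coefficient $2$ in the product of the last four factors. So $e_{4264,3175}=2$. The sequence $M_k$ is weakly increasing by \eqref{eq:prepend}, and $M_1=1$. Together with Lemma~\ref{lem:threeparts}, this shows that $M_k=1$ if and only if $k\le3$.

Finally, take any $p,q\ge1$ with $p+q=k$, and choose $\lambda,\mu$ as above with all parts divisible by $k$. The terms of the product in \eqref{eq:twoblocks} correspond to the $p\times q$ matrices with entries in $\{0,1\}$. A matrix with row sums $\rho$ and column sums $\xi$ contributes $(-1)^{|\rho|}x^{(-\rho,\xi)}$. All entries of $\rho$ and $\xi$ lie in $\{0,\ldots,k-1\}$. So $\alpha=(u\lambda-\rho,\,w\mu+\xi)$ is a composition, and it determines $u,w,\rho,\xi$. Hence
\[e_{\beta,\alpha}=\sgn(u)\,\sgn(w)\,(-1)^{|\rho|}\cdot\#\{\text{$0$--$1$ matrices with margins }\rho,\xi\}.\]
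There are $2^{pq}$ matrices and at most $k^k$ pairs of margins. Taking $p=\lfloor k/2\rfloor$ gives the lower bound. Taking $p=2$, $\rho=(1,q-1)$ and $\xi=(1,\ldots,1)$ gives exactly $q$ matrices, and the two choices of $u$ give both signs. Zero also occurs, by Proposition~\ref{prop:inverse}, so every integer is a coefficient.
\end{proof}

The two bounds in Theorem~\ref{thm:inverse}(3) show that $\log M_k$ has order $k^2$. We have not determined whether $k^{-2}\log M_k$ converges.

\begin{thebibliography}{HLMvW11}

\bibitem[Ale19]{Ale19} P.~Alexandersson, \emph{Non-symmetric Macdonald polynomials and Demazure--Lusztig operators}, S\'em. Lothar. Combin. \textbf{76} (2019).

\bibitem[Ale26]{Ale26} P.~Alexandersson, \emph{Counterexamples to flagged LLT and nonsymmetric Macdonald atom positivity}, arXiv:2611.16899.

\bibitem[AHM18]{AHM18} E.~E.~Allen, J.~Hallam and S.~K.~Mason, \emph{Dual immaculate quasisymmetric functions expand positively into Young quasisymmetric Schur functions}, J. Combin. Theory Ser. A \textbf{157} (2018), 70--108.

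\bibitem[And85]{And85} H.~H.~Andersen, \emph{Schubert varieties and Demazure's character formula}, Invent. Math. \textbf{79} (1985), 611--618.

\bibitem[BBSSZ14]{BBSSZ14} C.~Berg, N.~Bergeron, F.~Saliola, L.~Serrano and M.~Zabrocki, \emph{A lift of the Schur and Hall--Littlewood bases to non-commutative symmetric functions}, Canad. J. Math. \textbf{66} (2014), 525--565.

\bibitem[BHMPS23]{BHMPS23} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~H.~Seelinger, \emph{A shuffle theorem for paths under any line}, Forum Math. Pi \textbf{11} (2023).

\bibitem[BHMPS25]{BHMPS25} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~H.~Seelinger, \emph{Flagged LLT polynomials, nonsymmetric plethysm, and nonsymmetric Macdonald polynomials}, arXiv:2506.09015.

\bibitem[BMP24]{BMP24} J.~Blasiak, J.~Morse and A.~Pun, \emph{Demazure crystals and the Schur positivity of Catalan functions}, Invent. Math. \textbf{236} (2024).

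\bibitem[But25]{But25} G.~Butts, \emph{Towards the signed decomposition of Young quasisymmetric Schur functions into dual immaculate quasisymmetric functions}, Honors thesis, Loyola Marymount University, 2025.

\bibitem[Dem74]{Dem74} M.~Demazure, \emph{Une nouvelle formule des caract\`eres}, Bull. Sci. Math. (2) \textbf{98} (1974), 163--172.

\bibitem[DJL26]{DJL26} J.~Du, E.~Y.~Jin and X.~Lin, \emph{Positivity for a $t$-analogue of refined Littlewood--Richardson rules}, arXiv:2610.35708.

\bibitem[Ehr23]{Ehr23} H.~Ehrhard, \emph{Complete flagged homogeneous polynomials}, arXiv:2305.03241.

\bibitem[GH07]{GH07} I.~Grojnowski and M.~Haiman, \emph{Affine Hecke algebras and positivity of LLT and Macdonald polynomials}, preprint, 2007.

\bibitem[HLMvW11]{HLMvW11a} J.~Haglund, K.~Luoto, S.~Mason and S.~van Willigenburg, \emph{Quasisymmetric Schur functions}, J. Combin. Theory Ser. A \textbf{118} (2011), 463--490.

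\bibitem[Las03]{Las03} A.~Lascoux, \emph{Double crystal graphs}, in Studies in Memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003, 95--114.

\bibitem[LO25]{LO25} S.-Y.~Lee and Y.-T.~Oh, \emph{Distinguished filtrations of the $0$-Hecke modules for dual immaculate quasisymmetric functions}, arXiv:2501.11304.

\bibitem[LMvW13]{LMvW13} K.~Luoto, S.~Mykytiuk and S.~van Willigenburg, \emph{An Introduction to Quasisymmetric Schur Functions}, Springer, 2013.

\bibitem[MN24]{MN24} C.~Marcum and E.~Niese, \emph{Positive expansions of extended Schur functions in the Young quasisymmetric Schur basis}, Involve \textbf{17} (2024).

\bibitem[Mas09]{Mas09} S.~Mason, \emph{An explicit construction of type A Demazure atoms}, J. Algebraic Combin. \textbf{29} (2009), 295--313.

\bibitem[MS20]{MS20} S.~Mason and D.~Searles, \emph{Lifting the dual immaculate functions}, arXiv:2004.02947.

\bibitem[Ram06]{Ram06} A.~Ram, \emph{Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux}, Pure Appl. Math. Q. \textbf{2} (2006), 963--1013.

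\end{thebibliography}

\end{document}
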